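\documentclass[prd,preprint,tightenlines,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\lp}[1]{[\![#1]\!]}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}

\begin{document}

\title{Diffractive production of $\chi_c(0^+,1^+,2^+)$ mesons:\\
relative rates for an arbitrary gluon distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the relative rates of exclusive $\chi_c(0^+,1^+,2^+)$ production in the $k_t$-factorisation (Durham) approach without choosing an unintegrated gluon distribution (UGDF). At central rapidity and before absorption, every real off-diagonal UGDF gives $\sigma(2^+)/\sigma(0^+)\le 4/3$, up to an explicit correction of order $P_t^2/M^2$. The constant is optimal. A second inequality bounds the tensor rate at every momentum transfer by the azimuthal harmonics of the scalar amplitude, which makes the $J_z=0$ selection rule quantitative. For UGDFs symmetric in the two gluons and back-to-back protons we find $d\sigma(1^+)/d\sigma(0^+)=2\rho^2|t|/3M^2$ at all $t$, where $\rho$ is an explicit off-shell factor that tends to one for a heavy meson. For a steep proton form factor we also obtain the integrated axial-vector rate, a sharp limit on its enhancement by absorption, and a lower bound on the tensor rate.
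\end{abstract}

\maketitle

In the Durham description of the reaction $pp\to pXp$, two off-shell gluons fuse into the heavy system $X$, while a third, screening gluon passes between the protons and cancels the colour flow \cite{KMR,KKMR,review}. The fusion vertex can be calculated. The protons enter through off-diagonal unintegrated gluon distributions (UGDFs), which have to be modelled.

The $\chi_c$ states test this mechanism for three spins at nearly the same mass $M$. CDF observed their combined $J/\psi+\gamma$ signal \cite{CDF}, and LHCb reported a preliminary separation of the three states \cite{LHCb}. The $J_z=0$ rule \cite{KMR} removes the $1^+$ and $2^+$ states for forward protons. Their rates therefore depend on the UGDFs at non-zero momentum transfer, where little is known about them.

Pasechnik, Szczurek and Teryaev \cite{PST} computed the three rates for four UGDFs and found the tensor state dominant in the radiative channel each time. Their later study \cite{PST2} gave, in that channel, $2^+/0^+$ ratios from 0.3 to 2.5 and $1^+/0^+$ ratios from 0.02 to 0.2. Harland-Lang, Khoze, Ryskin and Stirling \cite{HKRS} obtained 0.6 and 0.8, respectively. Subsequent work has refined the vertex \cite{BPSS,Ozcelik} and tried further UGDFs \cite{BPSS}. To our knowledge, what is known about the rates independently of the UGDF is the rough estimate \cite{HKRS,candle,review}
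\begin{equation}
\sigma_0:\sigma_1:\sigma_2\sim 1:\frac{\langle p_t^2\rangle}{M^2}:
\frac{\langle p_t^2\rangle^2}{\langle Q_t^2\rangle^2},
\label{estimate}
\end{equation}
where $p_t$ and $Q_t$ are the proton and gluon transverse momenta, together with near-forward shapes such as $d\sigma_1\propto(\bm p_1-\bm p_2)^2$ \cite{KKMR,candle}.

Here we replace this estimate by inequalities and identities. The main results are the tensor bounds (\ref{main}) and (\ref{harm}), which hold for every real UGDF, and the axial-vector relation (\ref{axial}), which holds for every symmetric one. The bounds use the positivity of the screening gluon propagator, in the spirit of reflection positivity \cite{OS} and of the QCD mass inequalities \cite{Weingarten}. They differ from the known positivity constraints \cite{posit}, which restrict the off-diagonal distributions themselves.

Let $\bm p_{1,2}$ be the transverse momenta of the outgoing protons and $\bm Q$ that of the screening gluon. It is useful to reverse the momenta on the side of the second proton:
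\[
\bm p=\bm p_1,\qquad \bm p'=-\bm p_2,\qquad
\bm q=\bm Q-\bm p,\qquad \bm q'=\bm Q-\bm p'.
\]
The fusing gluons carry $\bm q$ and $-\bm q'$, the meson carries $\bm P=\bm q-\bm q'$, and $t_1=-\bm p^2$, $t_2=-\bm p'^2$. Every amplitude is a loop integral of the form
\begin{equation}
\lp{X}=\int\frac{d^2Q}{\bm Q^2}\,
\frac{f_1(\bm Q^2,\bm q^2,t_1)\,f_2(\bm Q^2,\bm q'^2,t_2)}{\bm q^2\,\bm q'^2}\,
\frac{M^4}{D^2}\,X,\qquad D=M^2+\bm q^2+\bm q'^2 .
\label{loop}
\end{equation}
The UGDFs $f_{1,2}$ are arbitrary real functions. They need not be positive or factorise in $t$, and they include any Sudakov factor, infrared cut or $Q$-dependent screening fraction $x'$. We evaluate the momentum fractions $x_{1,2}=Me^{\pm y}/\sqrt s$ and the hard scale at the mass $M$, not at the transverse mass. At meson rapidity $y=0$ we then have $f_1=f_2\equiv f$. We assume that the loop integrals converge absolutely and that $\lp{\bm q\cdot\bm q'}$, taken at $\bm p'=\bm p$, is integrable over $\bm p$. Unless stated otherwise, $\sigma_J$ means $d\sigma(\chi_{cJ})/dy$ at $y=0$ before absorption.

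For the hard subprocess we use the leading-order non-relativistic vertices with their full dependence on the gluon virtualities, Eqs.~(3.9)--(3.11) of Ref.~\cite{HKRS}. Ref.~\cite{PST2} showed that they agree with those of Pasechnik, Szczurek and Teryaev. Their common factor $1/D^2$ is included in Eq.~(\ref{loop}). Up to phases and one common constant, the rest is
\begin{align}
V_0&=\frac{1}{\sqrt6\,M}\Big[(3M^2+\bm q^2+\bm q'^2)\,\bm q\cdot\bm q'-2\bm q^2\bm q'^2\Big],
\nonumber\\
V_1&=(\bm q\,\bm q'^2+\bm q'\bm q^2)\times\bm\epsilon^*,\qquad
V_2=\sqrt2\,M\Big[q_iq'_j-\tfrac12\delta_{ij}\,\bm q\cdot\bm q'\Big]\epsilon^*_{ij}.
\label{vertices}
\end{align}
Here $i,j=x,y$, and the cross product is two-dimensional. In $V_2$ we used the tracelessness of the polarisation tensor to write its contraction with the two beam momenta as $s(\epsilon_{xx}+\epsilon_{yy})/4$.

We also write transverse vectors as complex numbers, $q=q_x+iq_y$, and define
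\begin{equation}
T=\lp{\bm q\cdot\bm q'},\qquad U=\lp{qq'},\qquad
\bm W=\lp{\bm q\,\bm q'^2+\bm q'\bm q^2},\qquad z=\bm P^2/M^2 .
\end{equation}
$T$ and $U$ are the familiar $J_z^P=0^+$ and $|J_z|=2$ structures \cite{review}. Choose the $x$ axis along $\bm P$. The identity
\[
\RE(\bar P^2qq')=(\bm q^2+\bm q'^2)\,\bm q\cdot\bm q'-2\bm q^2\bm q'^2
\]
gives $\lp{V_0}=\sqrt{3/2}\,M\,(T+z\,\RE U/3)$.

To sum over polarisations, project the unit vectors along $x$ and $y$ orthogonally to the meson four-momentum. The projections are orthogonal and have lengths $\sqrt{1+z}$ and 1, so they define rest-frame axes $X,Y$. Then
\begin{align*}
\lp{V_1}&=W_x\epsilon_Y^*-\sqrt{1+z}\,W_y\epsilon_X^*,\\
\lp{V_2}&=\frac{M}{\sqrt2}\Big\{\RE U\,\big[(1+z)\epsilon^*_{XX}-\epsilon^*_{YY}\big]
+2\sqrt{1+z}\;\IM U\,\epsilon^*_{XY}\Big\}.
\end{align*}
For a real symmetric tensor $C$ in the rest frame, the spin-2 sum is $\sum|C_{ab}\epsilon_{ab}|^2=\mathrm{Tr}\,C^2-(\mathrm{Tr}\,C)^2/3$. The cross sections per $d^2p\,d^2p'$ are therefore, with a common constant $N$,
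\begin{align}
d\sigma_0&=N\Big(T+\frac z3\,\RE U\Big)^2,\qquad
d\sigma_1=\frac{2N}{3M^2}\Big[W_x^2+(1+z)W_y^2\Big],\nonumber\\
d\sigma_2&=\frac{2N}{3}\Big[(1+z)|U|^2+\frac{z^2}{3}(\RE U)^2\Big].
\label{xsec}
\end{align}
For fixed gluon momenta these reduce to the known inclusive squared amplitudes \cite{KVS}. The quantities $T$ and $|U|$ do not depend on the choice of axes.

We first bound the integrated tensor rate. Let $\zeta=\langle\bm P^4\rangle^{1/2}/M^2$, averaged over the produced $\chi_c(2^+)$ mesons. For $|\bm P|\sim1$~GeV one has $\zeta\sim0.1$. \emph{For every UGDF, provided $\zeta<1$,}
\begin{equation}
\frac{\sigma_2}{\sigma_0}\le\frac{4}{3\,(1-\zeta)^2}.
\label{main}
\end{equation}

To prove this, write $1/D^2=\int_0^\infty d\lambda\,\lambda e^{-\lambda D}$, which separates the two protons. Put $\omega=(\bm Q,\lambda)$ and
\[
d\nu(\omega)=\frac{d^2Q}{\bm Q^2}\,M^4\lambda e^{-\lambda M^2}d\lambda,\qquad
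\Phi_{\bm p}(\omega)=\frac{q}{\bm q^2}\,f(\bm Q^2,\bm q^2,-\bm p^2)\,e^{-\lambda\bm q^2}.
\]
The measure $\nu$ is positive, and both protons are described by the same function $\Phi$. With fixed transverse axes,
\begin{equation}
H\equiv\lp{q\bar q'}=T+iE=\int d\nu\,\Phi_{\bm p}\bar\Phi_{\bm p'},\qquad
U=\int d\nu\,\Phi_{\bm p}\Phi_{\bm p'},
\label{gram}
\end{equation}
where $E$ is the pseudoscalar structure.

Let $\|X\|^2=\int d^2p\,d^2p'\,|X|^2$. Our convergence assumption says that $\int d^2p\,d\nu\,|\Phi|^2$ is finite, so we may integrate over the proton momenta first. Define
\[
K(\omega,\omega')=\int d^2p\,\Phi_{\bm p}(\omega)\bar\Phi_{\bm p}(\omega'),\qquad
L(\omega,\omega')=\int d^2p\,\Phi_{\bm p}(\omega)\Phi_{\bm p}(\omega').
\]
Using $2T^2=|H|^2+\RE H^2$ and $2E^2=|H|^2-\RE H^2$, and writing $\iint$ for $\int d\nu(\omega)\,d\nu(\omega')$, we find
\begin{equation}
2\|T\|^2=\iint\big(|K|^2+|L|^2\big),\quad
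2\|E\|^2=\iint\big(|K|^2-|L|^2\big),\quad
\|U\|^2=\iint\RE K^2 .
\label{norms}
\end{equation}
It follows that
\begin{equation}
2\|T\|^2-\|U\|^2=\iint\big[2(\IM K)^2+|L|^2\big]\ge0 .
\label{squares}
\end{equation}

It remains to restore the factors of $z$ in Eq.~(\ref{xsec}). Since $1+z+z^2/3\le e^z$ and $\langle z\rangle\le\zeta$, Jensen's inequality gives
\[
\tfrac{2}{3}N\|U\|^2\ge\sigma_2\langle e^{-z}\rangle\ge\sigma_2e^{-\zeta}.
\]
Also $\frac23N\|zU\|^2\le\zeta^2\sigma_2$. The triangle inequality and Eq.~(\ref{squares}) now yield
\[
\sqrt{\sigma_0}\ge\sqrt N\Big(\|T\|-\tfrac13\|zU\|\Big)
\ge\frac{\sqrt{3\sigma_2}}{2}\Big(e^{-\zeta/2}-\frac{\sqrt2}{3}\,\zeta\Big)
\ge\frac{\sqrt{3\sigma_2}}{2}\,(1-\zeta),
\]
which proves Eq.~(\ref{main}).

The constant $4/3$ cannot be lowered. Take $f=\bm q^2A(\bm Q^2)F(t)$, with $F(t)=e^{Bt/2}$ and $A\ge0$ of compact support in $(0,\infty)$. This is the square-root prescription of Ref.~\cite{PST},
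\begin{equation}
f=\sqrt{f_g(x',\bm Q^2)\,f_g(x,\bm q^2)}\;F(t),
\label{sqrt}
\end{equation}
with $f_g(x,\bm q^2)\propto\bm q^4$. Let $m_0=\int d^2Q\,A^2/\bm Q^2$ and $Q_0^2=m_0^{-1}\int d^2Q\,A^2$. For $M\to\infty$ we have $\zeta\to0$ and
\begin{equation}
T=m_0F(t_1)F(t_2)\,(Q_0^2+\bm p\cdot\bm p'),\quad
U=m_0F(t_1)F(t_2)\,pp',\quad
\frac{\sigma_2}{\sigma_0}=\frac{4/3}{1+2B^2Q_0^4}.
\label{example}
\end{equation}
At any fixed slope $B$, non-negative UGDFs thus give every ratio between 0 and $4/3$.

The number $4/3$ is the inclusive gluon-fusion ratio $5\Gamma(\chi_{c2}\to gg)/\Gamma(\chi_{c0}\to gg)$, and this reflects a general fact. In the on-shell approximation ($D\to M^2$, so that the $\lambda$ integral is dropped) any vertex has the form $C_{ij}q_iq'_j$ with constant $C_{ij}$. By rotation and reflection symmetry, $T$, $E$, $\RE U$ and $\IM U$, taken with fixed axes, are orthogonal under $\int d^2p\,d^2p'$. The last two have equal norms. By Eqs.~(\ref{norms}) and (\ref{squares}), none of the four norms exceeds $\|T\|$. Hence
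\[
\big\|C_{ij}\lp{q_iq'_j}\big\|^2\le\tfrac12\|T\|^2\sum_{ij}|C_{ij}|^2,
\]
with equality for $C_{ij}\propto\delta_{ij}$. For a resonance $X$ of any spin $J$ and a scalar of the same mass, summing over polarisations gives
\begin{equation}
\frac{\sigma_X}{\sigma_{0^+}}\le\frac{(2J+1)\,\Gamma(X\to gg)}{\Gamma(0^+\to gg)} .
\label{general}
\end{equation}
This form of the bound does not rely on the non-relativistic vertex.

The $J_z=0$ rule says that the tensor rate should lie well below $\frac43\sigma_0$ when the gluon loop is hard. The scalar amplitude tells us how far below. Let $\phi$ be the angle between $\bm p$ and $\bm p'$, so that $\phi=0$ for back-to-back protons. At $t_1=t_2=t$ expand
\[
T=\sum_{n\ge0}\tau_n(t)\cos n\phi .
\]
\emph{For every UGDF all $\tau_n(t)$ are non-negative, and for all $t_1,t_2$}
\begin{equation}
\int\frac{d\phi}{2\pi}\,|U|^2\le\tau_1(t_1)\tau_1(t_2)
+\sum_{n\ge0}\big[\tau_n(t_1)\tau_{n+2}(t_2)+\tau_{n+2}(t_1)\tau_n(t_2)\big].
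\label{harm}
\end{equation}

For the proof, let $\theta,\alpha,\alpha'$ be the azimuths of $\bm Q,\bm p,\bm p'$. The function $e^{-i\theta}\Phi_{\bm p}$ depends on angles only through $\alpha-\theta$, and it is conjugated when $\alpha-\theta$ changes sign. Therefore
\[
\Phi_{\bm p}=\sum_{m=-\infty}^{\infty}u_m\,e^{im\alpha+i(1-m)\theta},
\]
with real coefficients $u_m(|\bm p|;|\bm Q|,\lambda)$. Write $(u,v)=\int d\nu\,uv$, and let a prime denote evaluation at $|\bm p'|$. Integrating Eq.~(\ref{gram}) over $\theta$ gives
\begin{equation}
T=\sum_m(u_m,u'_m)\cos m\phi,\qquad
U=\sum_m(u_m,u'_{2-m})\,e^{im\alpha+i(2-m)\alpha'}.
\label{modes}
\end{equation}
With $c_m=(u_m,u_m)\ge0$ we read off $\tau_0=c_0$ and $\tau_n=c_n+c_{-n}$ for $n\ge1$. This proves the positivity. By the Parseval identity and the Cauchy--Schwarz inequality,
\[
\int\frac{d\phi}{2\pi}|U|^2=\sum_m(u_m,u'_{2-m})^2
\le c_1c'_1+\sum_{n\ge0}\big(c_{-n}c'_{n+2}+c_{n+2}c'_{-n}\big).
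\]
Since $c_{\pm n}\le\tau_n$, Eq.~(\ref{harm}) follows.

At equal momentum transfers $z\le4|t|/M^2$. If we drop relative corrections of this order, but keep the gluon virtualities, $T$ is the $\chi_c(0^+)$ amplitude and
\begin{equation}
\frac{d\sigma_2/dt_1dt_2}{d\sigma_0/dt_1dt_2}\bigg|_{t_1=t_2}\le
\frac23\;\frac{\tau_1^2+2\sum_{n\ge0}\tau_n\tau_{n+2}}{\tau_0^2+\frac12\sum_{n\ge1}\tau_n^2}.
\label{harm2}
\end{equation}
Thus there is no tensor production unless scalar production is azimuthally correlated. The example (\ref{example}) attains equality at every $t$ and $Q_0$. For a smooth UGDF with an infrared cut, $u_m=O(|\bm p|^{|m|})$. The right-hand side is then $O(t^2)$, the same order as in the estimate (\ref{estimate}).

The condition $\tau_n\ge0$ also means that scalar production peaks for back-to-back protons. Ref.~\cite{BPSS}, which uses a light-front vertex, found this numerically: its fitted coefficient of $\bm p_1\cdot\bm p_2$, relative to the constant term, is negative for all five UGDFs considered.

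We turn to the axial-vector state. Call a UGDF symmetric if $f(\bm Q^2,\bm q^2,t)=f(\bm q^2,\bm Q^2,t)$. The Durham prescription based on $\min(\bm Q^2,\bm q^2)$ \cite{HKRS} is symmetric, as are the geometric-mean and arithmetic-mean prescriptions used in Ref.~\cite{BPSS}. Equation~(\ref{sqrt}) in general is not. \emph{For every symmetric UGDF, at $\bm P=0$ and any $t\ne0$,}
\begin{equation}
\frac{d\sigma_1}{d\sigma_0}=\frac{2|t|}{3M^2}\,\rho^2,\qquad
\rho=1-8\left\langle\frac{\ell_\parallel^2\,\bar D}{\bar D^2+4(\bm\ell\cdot\bm p)^2}\right\rangle .
\label{axial}
\end{equation}
Here $\bm\ell=\bm Q-\bm p/2$, $\ell_\parallel$ is its component along $\bm p$, and $\bar D=M^2+2\bm\ell^2+\bm p^2/2$. The average is taken with the integrand of $T$, which is non-negative at $\bm P=0$. In particular $-3<\rho\le1$ and $1-\rho\le8\langle\ell_\parallel^2\rangle/M^2$. For a heavy meson the UGDF drops out of the ratio, whatever the size of $|t|/\bm Q^2$.

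To derive Eq.~(\ref{axial}), note that $\bm P=0$ means $\bm q=\bm q'=\bm\ell-\bm p/2$. The reflection $\bm\ell\to-\bm\ell$ interchanges $\bm Q^2$ and $\bm q^2$, so $R=f^2/(\bm Q^2\bm q^2)$ is even in $\bm\ell$. With $h_\pm=M^4/(\bar D\pm2\bm\ell\cdot\bm p)^2$, symmetrisation gives
\begin{align*}
T&=\int d^2\ell\,R\,h_-=\int d^2\ell\,R\,\frac{h_++h_-}{2},\\
\bm W&=\int d^2\ell\,R\,h_-\,(2\bm\ell-\bm p)=-\bm p\,T+\int d^2\ell\,R\,\bm\ell\,(h_--h_+).
\end{align*}
The last integral is parallel to $\bm p$ by reflection symmetry, and
\[
h_--h_+=\frac{8\bar D\,\bm\ell\cdot\bm p}{\bar D^2+4(\bm\ell\cdot\bm p)^2}\;\frac{h_++h_-}{2}.
\]
Hence $\bm W=-\rho\,\bm p\,T$, and Eq.~(\ref{xsec}) gives Eq.~(\ref{axial}).

The integrated axial-vector rate can be found when the proton form factor is steep. Let $f=e^{Bt/2}g(\bm Q^2,\bm q^2)$, not necessarily symmetric. We take $g$ bounded, continuous, and twice continuously differentiable on each side of the diagonal $\bm q^2=\bm Q^2$, up to the diagonal. This allows the kink of the Durham prescription. We also let $g$ vanish unless $\min(\bm Q^2,\bm q^2)$ lies in a fixed compact subinterval of $(0,\infty)$. With $w=\bm Q^2$ and $g_0(w)=g(w,w)\not\equiv0$,
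\begin{equation}
g(\bm Q^2,\bm q^2)=g_0(w)-2a(w)\,\bm Q\cdot\bm p+2\tilde a(w)\,|\bm Q\cdot\bm p|+O(\bm p^2).
\label{expand}
\end{equation}
Here $a\pm\tilde a$ are the two one-sided derivatives of $g$ in its second argument. For symmetric $g$ their sum is $g_0'$, so $2a=g_0'$.

Put $h=M^4/(M^2+2w)^2$. The forward scalar amplitude is $T_0=\pi\int dw\,g_0^2h/w^2$, and $\langle\dots\rangle_0$ denotes the average with this integrand. \emph{As $B\to\infty$,}
\begin{equation}
\frac{\sigma_1}{\sigma_0}=\frac{(\rho_0+\delta)^2}{3BM^2}+O(B^{-3/2}),\quad
\rho_0=\Big\langle\frac{M^2-2w}{M^2+2w}\Big\rangle_0,\quad
\delta=\Big\langle\frac{2w(2a-g_0')}{g_0}\Big\rangle_0 .
\label{axint}
\end{equation}
Always $|\rho_0|<1$, and $\delta=0$ for symmetric UGDFs. For Eq.~(\ref{sqrt}), $\delta=\langle\gamma_x-\gamma_{x'}\rangle_0$, where $\gamma_x$ and $\gamma_{x'}$ are the total logarithmic $w$-derivatives of the two factors under the root.

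To see this, let $\bm k=(\bm p+\bm p')/2$ and $\varepsilon=|\bm p|+|\bm p'|$. Apart from form factors, the integrand of $\bm W$ is $1/w$ times two functions $g$ and the two factors
\begin{align*}
\frac{\bm q}{\bm q^2}+\frac{\bm q'}{\bm q'^2}&=\frac{2\bm Q}{w}
-2\Big[\frac{\bm k}{w}-\frac{2\bm Q\,(\bm Q\cdot\bm k)}{w^2}\Big]+O(\varepsilon^2),\\
\frac{M^4}{D^2}&=h-2h'\,\bm Q\cdot\bm k+O(\varepsilon^2).
\end{align*}
The square bracket averages to zero over $\theta$. The zeroth-order term and the terms with $\tilde a$ are odd in $\bm Q$ and also vanish. Up to $O(\varepsilon^2)$ this leaves
\begin{align*}
\frac{\bm W}{F(t_1)F(t_2)}&=-\pi\bm k\int\frac{dw}{w}\big[4ag_0h+2g_0^2h'\big]\\
&=-\pi\bm k\int\frac{dw}{w}\big[(g_0^2h)'+g_0^2h'+2g_0(2a-g_0')h\big]
=-(\rho_0+\delta)\,\bm k\,T_0 .
\end{align*}
In the last step we integrated the first term by parts and used $1+wh'/h=(M^2-2w)/(M^2+2w)$. Likewise $T=F(t_1)F(t_2)\,[T_0+O(\varepsilon)]$. Without the form factors, $T$, $U$ and $\bm W$ are bounded at all momenta, so the expansions can be integrated against $F^2(t_1)F^2(t_2)=e^{-2B\bm k^2-B\bm P^2/2}$. Since $\langle\bm k^2\rangle=1/2B$, we obtain Eq.~(\ref{axint}).

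In the same limit the tensor rate has a floor. \emph{For every symmetric $g$ of this class,}
\begin{equation}
\liminf_{B\to\infty}\,B^2\,\frac{\sigma_2}{\sigma_0}\ge\frac{49}{1536}\,\Big\langle\frac1w\Big\rangle_0^2 .
\label{floor}
\end{equation}
Indeed, $u_1e^{i\alpha}$ is the average of $\Phi_{\bm p}$ over $\theta$. Equation~(\ref{expand}) gives
\[
u_1=-|\bm p|\,F(t_1)\,\big[v+O(|\bm p|)\big],\qquad v=(g_0'/2-\lambda g_0)\,e^{-\lambda w}.
\]
Keeping only $m=1$ in the Parseval sum for $U$, we see that the left-hand side of Eq.~(\ref{floor}) is at least $\frac23(v,v)^2/T_0^2$. Let $D_0=M^2+2w$ and $G=M^2g_0/D_0$, so that $T_0=\pi\int dw\,G^2/w^2$. Integrating over $\lambda$ and then by parts,
\[
\frac{(v,v)}{\pi}=\int\frac{dw}{w}\Big[\frac{G'^2}{4}-\frac{GG'}{D_0}+\frac{3G^2}{D_0^2}\Big]
=\int dw\Big[\frac{G'^2}{4w}-\frac{G^2}{2w^2D_0}+\frac{2G^2}{wD_0^2}\Big].
\]
Expanding $\int dw\,(G'-G/w)^2/w\ge0$ gives Hardy's inequality $\int dw\,G'^2/w\ge\int dw\,G^2/w^3$. With $r=w/D_0$ we have $1-2r+8r^2\ge7/8$, and so
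\[
(v,v)\ge\pi\int dw\,\frac{G^2}{4w^3}\,(1-2r+8r^2)\ge\frac{7}{32}\,T_0\,\Big\langle\frac1w\Big\rangle_0 .
\]
This proves Eq.~(\ref{floor}).

Absorption favours the higher spins, which are produced more peripherally \cite{KKMR,HKRS}. In the one-channel eikonal model it multiplies each amplitude by $e^{-\Omega(b)/2}$, where $\Omega\ge0$ and $\bm b$ is conjugate to $\bm k$ at fixed $\bm P$ \cite{review}. Write $\mathcal S_J^2\le1$ for the resulting survival factors. After absorption, the bound (\ref{main}) is multiplied by $\mathcal S_2^2/\mathcal S_0^2$. For the axial-vector state the corresponding factor can be bounded sharply. \emph{For every opacity, at leading order in large $B$ with $\mathcal S_0^2$ fixed,}
\begin{equation}
\mathcal S_1^2/\mathcal S_0^2\le1+\Lambda,\qquad \Lambda=\ln(1/\mathcal S_0^2).
\label{surv}
\end{equation}
At this order the two amplitudes are proportional to $e^{-B\bm k^2}$ and $\bm k\,e^{-B\bm k^2}$, provided $\rho_0+\delta\ne0$. With $\eta=b^2/2B$ their normalised profiles are $e^{-\eta}$ and $\eta e^{-\eta}$. Therefore
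\[
\mathcal S_1^2-\Lambda\mathcal S_0^2=\int_0^\infty d\eta\,(\eta-\Lambda)\,e^{-\eta-\Omega}
\le\int_\Lambda^\infty d\eta\,(\eta-\Lambda)\,e^{-\eta}=\mathcal S_0^2 .
\]
A black disc attains equality.

Table~\ref{table:ratios} compares the results with published numbers, for $B=4$~GeV$^{-2}$ and $M=3.5$~GeV. Most of the axial-vector entries lie within a factor of two of $1/(3BM^2)=0.0068$, although the scalar cross sections in Ref.~\cite{PST} vary by a factor of twenty. Equation~(\ref{axint}) accounts for this stability. The agreement is not uniform: the GBW entry and the ratio of Ref.~\cite{HKRS} are several times larger. Equations~(\ref{axint})--(\ref{surv}) are asymptotic, and $B\langle\bm Q^2\rangle$ is only moderately large for charm. Equations~(\ref{main}), (\ref{harm}) and (\ref{axial}) involve no such expansion.

\begin{table}[!h]
\caption{\label{table:ratios}\small Ratios before absorption, formed from the published tables. The entries of Ref.~\cite{PST} are integrated over rapidity. Those of Ref.~\cite{PST2} are its three results with the symmetric prescription at $y=0$, with its survival and NLO factors divided out.}
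\begin{center}
\begin{tabular}{|l|c|c|}
\hline
UGDF & $\sigma_1/\sigma_0$ & $\sigma_2/\sigma_0$\\
\hline\hline
KL \cite{PST} & 0.009 & 0.12\\
GBW \cite{PST} & 0.026 & 0.31\\
KS \cite{PST} & 0.007 & 0.11\\
KMR \cite{PST} & 0.007 & 0.07\\
\hline
KS \cite{PST2} & 0.007 & 0.020\\
KMR, cut at $0.72$ GeV$^2$ \cite{PST2} & 0.005 & 0.021\\
KMR, cut at $0.36$ GeV$^2$ \cite{PST2} & 0.004 & 0.024\\
\hline
any symmetric UGDF, large $B$ & $0.0068\,\rho_0^2$ & $\ge\langle1/w\rangle_0^2/(32B^2)$\\
any UGDF & -- & $\le\frac43(1-\zeta)^{-2}$\\
\hline
\end{tabular}
\end{center}
\end{table}

With the branching fractions 0.0114, 0.341 and 0.194 used in Ref.~\cite{PST2}, a symmetric UGDF gives in the radiative channel, at leading order in large $B$,
\[
\sigma(0^+\!\to J/\psi\gamma):\sigma(1^+\!\to J/\psi\gamma):\sigma(2^+\!\to J/\psi\gamma)
=1:\;0.20\,\rho_0^2\,\frac{\mathcal S_1^2}{\mathcal S_0^2}\;:\;
17\,\frac{\sigma_2}{\sigma_0}\,\frac{\mathcal S_2^2}{\mathcal S_0^2}.
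\]
By Eq.~(\ref{surv}), the middle entry is at most about 1.0 for any opacity with $\mathcal S_0^2\ge0.02$. The tensor entry is not universal. By Eq.~(\ref{example}) it can lie on either side of unity, so the tensor dominance found in Ref.~\cite{PST} does not extend to all UGDFs. The model values lie well below $4/3$, and for such UGDFs the relevant restriction is Eq.~(\ref{harm}).

Finally, the tensor bound extends to other rapidities through the energy dependence. For $y\ne0$ the two protons have different kernels $K_1$ and $K_2$. The Cauchy--Schwarz inequality and Eq.~(\ref{norms}) give
\[
\|U\|^2=\iint K_1K_2\le\Big(\iint|K_1|^2\Big)^{1/2}\Big(\iint|K_2|^2\Big)^{1/2}
\le2\,\|T^{(1)}\|\,\|T^{(2)}\|,
\]
where $T^{(i)}$ is computed with $f_i$ on both sides. Suppose that the UGDF depends on the energy only through $x$, as in the Durham prescription. Then $T^{(1)}$ and $T^{(2)}$ are the central amplitudes at the energies $\sqrt s\,e^{-y}$ and $\sqrt s\,e^{y}$. Neglecting $\bm P^2/M^2$, we obtain before absorption
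\begin{equation}
\frac{d\sigma_2}{dy}(\sqrt s,y)\le\frac43
\left[\frac{d\sigma_0}{dy}(\sqrt s\,e^{y},0)\;\frac{d\sigma_0}{dy}(\sqrt s\,e^{-y},0)\right]^{1/2}.
\end{equation}
The energy dependence of the central scalar rate therefore limits the tensor rate at non-zero rapidity as well.

\end{document}
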